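\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage{natbib}
\usepackage[onehalfspacing]{setspace}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\d{\mathrm{d}}
\def\id{\mathds{1}}
\def\fsd{\geq^{\mathrm{fsd}}}
\def\ssd{\geq^{\mathrm{ssd}}}

\title{Revealed probabilistic sophistication with a rich state space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which finite sets of portfolio choices are consistent with probabilistic sophistication when the prior is unknown. We answer this question for atomless state spaces, and for arbitrary state spaces under risk aversion. The two cases share one test, a cyclic condition on distributional prices. Our main result is that, for data depending on finitely many events, the test is complete for the existential theory of the reals. Under standard complexity assumptions, it therefore cannot be replaced by a short system of linear inequalities, even with integer variables, or by an axiom with short violations. We also show that Afriat's efficiency index for the model is NP-hard to approximate within any constant factor. Finally, the set of priors revealed by the data can be homeomorphic to any compact set defined by rational polynomial inequalities.
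\end{abstract}

\noindent\rule{\textwidth}{0.5pt}

\section{Introduction}\label{sec:intro}

The subjective expected utility (SEU) model of \cite{S54} joins two hypotheses. The first is that the beliefs of a decision maker (DM) form a probability measure. The second is that the resulting lotteries are ranked by expected utility. \cite{MS92} separated the two. They call a DM probabilistically sophisticated if she has a prior and ranks acts by their distributions under it, in any way that respects first-order stochastic dominance. This is the hypothesis contradicted by the examples of \cite{E61}, and so evidence of sensitivity to ambiguity is commonly understood as evidence against it.

The axioms behind these models concern a ranking of all acts, whereas an observer of a market sees finitely many purchases. The classic result for such data is the theorem of \cite{A67}. It shows that utility maximization is equivalent to an acyclicity condition, the generalized axiom of revealed preference (GARP), and also to the solvability of a linear system. \cite{ES15} obtained a result of the same kind for risk-averse SEU with an unknown prior. \cite{PQR20} developed tests for expected utility and several of its generalizations that do not require concavity.

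Much less is known about probabilistic sophistication. \cite{E00} showed that asset demands can refute it, by giving a necessary condition on pairs of observations. \cite{ES15} showed that risk-averse probabilistic sophistication is distinguishable from risk-averse SEU. The survey of \cite{E20} records the search for a necessary and sufficient condition as an open problem. The question has practical content, as the hypothesis is tested on experimental portfolio data; see \cite{DKPQ26} for a recent study with three states.

When the prior is known, the theory is well developed. A single efficient portfolio is characterized by \cite{PY75} and \cite{D88}. Several observations are treated by \cite{H14} for second-order dominance and by \cite{NOQ17} for general dominance relations. For an unknown prior, the closest work we know is the recent preprint \cite{X26}. It gives an exact test for data that involve finitely many acts, by searching through the sign patterns of finitely many comparisons of tail probabilities. In our setting each budget contains a continuum of distributions, and we will see that the restrictions on the prior are then far from linear.

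In this paper, we resolve the problem for market data in two settings. In the first, the state space is atomless, as in \cite{MS92}. This includes a market for finitely many states in which fair bets on a roulette wheel are also traded. In the second, the state space is arbitrary and the DM is risk averse, as in \cite{ES15}. The two settings have the same necessary and sufficient condition. For a fixed prior, this condition comes from combining the distributional price of \cite{D88} with Afriat's construction, and our main contribution concerns the search for the prior. We prove that this search is exactly as hard as solving a system of polynomial inequalities over the reals. Hardness results are known for other revealed preference tests, such as the NP-complete test of weak separability (\citealp{CDDH15}); that test can be written as an integer program, and ours cannot unless $\mathrm{NP}=\exists\R$. We do not give an exact test for finitely many states with neither risk aversion nor a roulette wheel, although our result on the efficiency index covers that case too.

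Section \ref{sec:pre} introduces the notation and the market setting. Section \ref{sec:ax} states the axiom and the representation, Theorem \ref{th:rep}, and reduces data that depend on finitely many events to a finite problem. Section \ref{sec:comp} determines the complexity of the test in Theorem \ref{th:ER} and treats approximate rationalization in Theorem \ref{th:gap}. Section \ref{sec:priors} describes in Theorem \ref{th:univ} the sets of priors that data can reveal. Section \ref{sec:con} concludes. The proofs are collected in the appendices.

\section{Preliminaries}\label{sec:pre}

\subsection{Definitions and notation}

Fix a probability space $(\Omega,\mathcal F,\lambda)$, where the role of $\lambda$ is to specify the null events. An \emph{act} is a bounded nonnegative measurable function, and $\mathcal X$ denotes the set of acts. Constant acts are identified with numbers. A \emph{price system} is a finite measure $P$ equivalent to $\lambda$, and $P(X)=\int X\,\d P$ is the cost of the act $X$. A \emph{prior} is a countably additive probability measure $\mu$ equivalent to $\lambda$.

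The state space is \emph{atomless} if $\lambda$ is atomless. It is \emph{finite} if $\Omega$ is a set $S$ of $n$ states, none of them null. In the finite case, we write acts, price systems, and priors as vectors $x$, $p$, and $m$, and we write $p(A)=\sum_{s\in A}p_s$.

Given a prior $\mu$, we write $Y\fsd_\mu X$ if $\mu(Y>t)\geq\mu(X>t)$ for all $t$. We write $Y\ssd_\mu X$ if $\E_\mu[\min\{Y,r\}]\geq\E_\mu[\min\{X,r\}]$ for all $r\geq0$. These are the usual first-order and second-order stochastic dominance.

The \emph{Lorenz curve} of a price system $P$ under a prior $\mu$ is
\begin{equation}\label{eq:g}
g_{P,\mu}(\alpha)=\inf\{P(Z): Z\in\mathcal X,~Z\leq1,~\E_\mu[Z]=\alpha\},\qquad \alpha\in[0,1].
\end{equation}
It is the least cost of a possibly randomized bet that wins with probability $\alpha$. The \emph{distributional price} (\citealp{D88}) of an act $X$ is the Choquet integral
\begin{equation}\label{eq:C}
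C_{P,\mu}(X)=\int_0^\infty g_{P,\mu}\big(\mu(X>t)\big)\,\d t .
\end{equation}
On an atomless space, it is the least cost of an act with the same distribution as $X$.

The class $\exists\R$ consists of the decision problems that reduce in polynomial time to the solvability over $\R$ of a finite system of polynomial equations and inequalities with integer coefficients. It is known that $\mathrm{NP}\subseteq\exists\R\subseteq\mathrm{PSPACE}$; see \cite{C88} and \cite{SS17}. In statements about complexity, all data are rational numbers written in binary.

\subsection{Market data and probabilistic sophistication}

A \emph{dataset} is a finite list $D=(P^k,X^k)_{k=1}^K$ of price systems and acts. The act $X^k$ was bought at prices $P^k$ with income $I_k=P^k(X^k)$. A function $U:\mathcal X\to\R$ \emph{rationalizes} $D$ if $U(X^k)\geq U(Y)$ for all $k$ and all $Y\in\mathcal X$ with $P^k(Y)\leq I_k$. We consider two properties of $U$ relative to a prior $\mu$.
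\begin{itemize}\setlength{\itemsep}{1pt}
\item[(PS)] Probabilistic sophistication: If $Y\fsd_\mu X$, then $U(Y)\geq U(X)$, with strict inequality unless $X$ and $Y$ have the same distribution under $\mu$.
\item[(RA)] Risk aversion: If $Y\ssd_\mu X$, then $U(Y)\geq U(X)$.
\end{itemize}
No continuity is imposed. The observer knows neither $U$ nor $\mu$.

\begin{definition}
A dataset on an atomless space is \emph{simple} if there is a finite partition $(\Omega_s)_{s\in S}$ into non-null events on each of which all the acts $X^k$ and all the densities $\d P^k/\d\lambda$ are constant. Its \emph{reduction} is the dataset on $S$ in which $p^k_s=P^k(\Omega_s)$ and $x^k_s$ is the value of $X^k$ on $\Omega_s$.
\end{definition}

Every dataset on a finite space $S$ is the reduction of a simple dataset on $S\times[0,1]$. To see this, take for $P^k$ the product of $p^k$ and the Lebesgue measure. The second coordinate can be read as a roulette wheel on which fair bets are available. The DM is not assumed to believe that the wheel is fair or independent of the state.

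\section{Axiom and representation}\label{sec:ax}

Given a dataset and a prior $\mu$, put
\[
a_{kl}=C_{P^k,\mu}(X^l)-I_k,\qquad k,l\in\{1,\dots,K\}.
\]
The inequality $a_{kl}\leq0$ says that the distribution of $X^l$ was affordable, with the help of randomization, when $X^k$ was chosen. Our axiom is GARP for this notion of affordability.
\begin{itemize}
\item[(DC)] Distributional consistency: If $r\geq1$, $k_{r+1}=k_1$, and $a_{k_ik_{i+1}}\leq0$ for $i=1,\dots,r$, then $a_{k_ik_{i+1}}=0$ for $i=1,\dots,r$.
\end{itemize}

\begin{theorem}\label{th:rep}
For a dataset $D$ and a prior $\mu$, the following are equivalent.
\begin{enumerate}\setlength{\itemsep}{1pt}
\item[(i)] $D$ satisfies Axiom (DC) under $\mu$.
\item[(ii)] $D$ is rationalized by a function satisfying Properties (PS) and (RA) under $\mu$.
\item[(iii)] There are $v_k\in\R$ and $\theta_k>0$ such that $D$ is rationalized by
\begin{equation}\label{eq:U}
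U(X)=\min_{k}\big\{v_k+\theta_k\,C_{P^k,\mu}(X)\big\},\qquad X\in\mathcal X.
\end{equation}
\end{enumerate}
If the state space is atomless, then these statements are also equivalent to the following.
\begin{enumerate}
\item[(iv)] $D$ is rationalized by a function satisfying Property (PS) under $\mu$.
\end{enumerate}
\end{theorem}

The function \eqref{eq:U} is concave and Lipschitz continuous. It is a minimum of affine transforms of risk-averse dual utilities in the sense of \cite{Y87}. Hence, on an atomless space, continuity, convexity of preferences, and risk aversion add no testable content to probabilistic sophistication.

For a dataset $D$ on a finite space, let $\Pi(D)$ be the set of priors under which Axiom (DC) holds. We call its elements the \emph{revealed priors}. For simple data, the next result shows that only the probabilities of the cells matter.

\begin{proposition}\label{prop:red}
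Let $D$ be the reduction of a simple dataset $\widetilde D$, and let $m$ be a prior on $S$. Then $m\in\Pi(D)$ if and only if $\widetilde D$ is rationalized by a function satisfying Property (PS) under some prior $\mu$ with $\mu(\Omega_s)=m_s$ for all $s\in S$.
\end{proposition}

The condition $\Pi(D)\neq\varnothing$ thus characterizes two theories at once: risk-averse probabilistic sophistication on $S$, and probabilistic sophistication on $S\times[0,1]$.

On a finite space, the infimum in \eqref{eq:g} is attained by buying the states in increasing order of $p_s/m_s$, the last one fractionally. Consequently, $C_{p,m}(x)=p\cdot x$ if and only if
\begin{equation}\label{eq:eff}
x_s>x_t\ \Longrightarrow\ p_s/m_s\leq p_t/m_t,\qquad s,t\in S.
\end{equation}
So cycles of length one in Axiom (DC) impose \eqref{eq:eff} on each observation. This already gives the condition of \cite{E00}, which excludes that $x^k_s>x^k_t$, $x^l_s<x^l_t$, $p^k_s\geq p^k_t$, and $p^l_s\leq p^l_t$, with one of the two price inequalities strict. The longer cycles have further content, even with two states.

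\begin{example}\label{ex:two}
Let $S=\{1,2\}$ and $r=m_1/m_2$. Suppose that $x^1=(9,0)$ is bought at $p^1=(1,2)$ and $x^2=(1,6)$ is bought at $p^2=(30,1)$. Condition \eqref{eq:eff} gives $1/2\leq r\leq30$. In this range,
\[
a_{12}=\begin{cases}9-10r,& r\leq1,\\ 5/r-6,& r\geq1,\end{cases}
\qquad
a_{21}=\begin{cases}9r-36,& r\leq1,\\ 243-270/r,& r\geq1.\end{cases}
\]
The revealed priors are therefore those with $r\in[1/2,9/10)\cup(10/9,30]$. The data show that the states are not equally likely, without showing which is the more likely.

Now add the purchases of $(100,0)$ at prices $(9,10)$ and of $(0,10^4)$ at prices $(10,9)$. They force $9/10\leq r\leq10/9$, and no prior remains. Yet the four observations satisfy GARP. They also satisfy Epstein's condition, because \eqref{eq:eff} holds for each of them when $r=1$.
\end{example}

\section{The complexity of the test}\label{sec:comp}

In the theorems of \cite{A67} and \cite{ES15}, the unknowns can be eliminated by linear programming duality, which leaves a simple axiom on the data. We now show that no comparable elimination of the prior from Axiom (DC) is to be expected.

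\subsection{Exact rationalization}

\begin{theorem}\label{th:ER}
Deciding whether a dataset $D$ on a finite space satisfies $\Pi(D)\neq\varnothing$ is $\exists\R$-complete. Hence so is testing probabilistic sophistication on simple datasets, and so is testing risk-averse probabilistic sophistication on finite spaces. For each fixed number of states, the problem can be solved in polynomial time.
\end{theorem}

Theorem \ref{th:ER} rules out both familiar forms of a revealed preference characterization. Suppose that the model were equivalent to the solvability of a linear system, possibly with integer variables, that can be written down in polynomial time. Then the test would be in NP, and $\mathrm{NP}=\exists\R$ would follow. Suppose instead that every failure of the model had a short witness that can be checked in polynomial time, as failures of GARP and of Epstein's condition do. Then the test would be in coNP, and $\mathrm{NP}=\mathrm{coNP}$ would follow.

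The reason for the hardness is that a pair of observations can impose a prescribed lower bound on a distributional price. By \eqref{eq:C}, such a bound can involve a sum of likelihood ratios. To state this precisely, let $R\geq1$ be an integer and let $\Delta_R$ be the set of priors with $m_s\leq Rm_t$ for all $s,t\in S$. We consider constraints of two kinds.
\begin{itemize}\setlength{\itemsep}{1pt}
\item[(L)] Linear: $m(A)\geq m(B)$, where $A$ and $B$ are nonempty proper subsets of $S$.
\item[(F)] Fractional: $m_a/m_b+m_c/m_d\geq1$, where $a,b,c,d\in S$ are distinct.
\end{itemize}

\begin{proposition}\label{prop:enc}
Let $\Gamma$ be the set of priors on $S$ satisfying a finite nonempty list of constraints of kinds (L) and (F), and let $R\geq1$ be an integer. In polynomial time, one can construct a dataset $D$ on $S$, with two observations per constraint, such that
\[
\Gamma\cap\Delta_R\subseteq\Pi(D)\subseteq\Gamma.
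\]
\end{proposition}

Two constraints of kind (L) express an addition. Two constraints of kind (F), together with additions, express a multiplication. This is enough to encode arbitrary polynomial systems.

\subsection{Approximate rationalization}

Empirical studies rarely ask for an exact fit, and usually report the efficiency index of \cite{A73} instead. For $e\in(0,1]$, say that $U$ \emph{$e$-rationalizes} a dataset if $U(X^k)\geq U(Y)$ whenever $P^k(Y)\leq eI_k$. The \emph{efficiency index} is the supremum of those $e$ for which the dataset is $e$-rationalized by a function satisfying Property (PS) under some prior. The next result shows that the hardness of the test does not come from small violations.

\begin{theorem}\label{th:gap}
Fix $\delta\in(0,1)$. It is NP-hard to distinguish datasets $D$ on a finite space with $\Pi(D)\neq\varnothing$ from those with efficiency index at most $\delta$. In the second case, the bound $\delta$ may be taken to hold also for every simple dataset with reduction $D$.
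\end{theorem}

In the first case the index equals one, whether or not Property (RA) is required and whether or not a roulette wheel is available. In the second case it is at most $\delta$ in all four versions of the model. Unless $\mathrm{P}=\mathrm{NP}$, none of the four indices can be approximated within a constant factor in polynomial time.

\section{The revealed priors}\label{sec:priors}

Under risk-averse SEU, the first-order conditions used by \cite{ES15} are linear in logarithms, so the set of priors consistent with the data is connected. Example \ref{ex:two} shows that this fails for $\Pi(D)$. In fact, the revealed priors can have essentially any shape. Results of this type go back to \cite{M88} for point configurations, and \cite{D03} proved one for Nash equilibria.

\begin{theorem}\label{th:univ}
Let $f_1,\dots,f_r$ be polynomials with rational coefficients such that
\[
W=\{z\in(0,\infty)^d: f_1(z)\geq0,\dots,f_r(z)\geq0\}
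\]
is compact. There is a dataset $D$ with rational entries on a finite space, with distinguished states $s_0,s_1,\dots,s_d$, such that
\[
m\mapsto\big(m_{s_1}/m_{s_0},\dots,m_{s_d}/m_{s_0}\big)
\]
is a homeomorphism from $\Pi(D)$ onto $W$.
\end{theorem}

This result needs no assumption from complexity theory. It shows that $\Pi(D)$ need not be a finite union of polyhedra, in either linear or logarithmic coordinates. It also shows that every positive real algebraic number can be revealed exactly as a likelihood ratio.

\begin{example}
Let $W$ consist of the real root $\zeta$ of $z^5=z+1$. There is a finite list of purchases, with rational prices and quantities, that is consistent with risk-averse probabilistic sophistication under exactly one prior. Under that prior, one state is $\zeta$ times as likely as another. The number $\zeta$ cannot be expressed by radicals.
\end{example}

\section{Conclusion}\label{sec:con}

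Theorem \ref{th:rep} gives a necessary and sufficient condition for market data to be consistent with probabilistic sophistication on an atomless state space, and with risk-averse probabilistic sophistication on any state space. For simple data, Proposition \ref{prop:red} turns it into a finite test.

The other results explain why the prior has to remain in the statement of that test. By Theorem \ref{th:ER}, the search for a prior is $\exists\R$-complete. By Theorem \ref{th:gap}, it remains NP-hard when almost all of the income may be wasted. By Theorem \ref{th:univ}, its solution sets can be any compact sets given by rational polynomial inequalities. The test is nevertheless tractable for a fixed number of states, which is the case in most experiments.

\newpage
\appendix

\begin{center}
\Large Appendices: Proofs and auxiliary results
\end{center}

\section{Results and proofs for Section \ref{sec:ax}}

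The first lemma collects standard properties of the distributional price, most of them due to \cite{D88}. We include a proof for completeness.

\begin{lemma}\label{lem:C}
Let $P$ be a price system and $\mu$ a prior. Write $g=g_{P,\mu}$ and $C=C_{P,\mu}$.
\begin{enumerate}\setlength{\itemsep}{1pt}
\item[(a)] $g$ is continuous, convex, and strictly increasing. It depends only on the distribution of $\d P/\d\mu$ under $\mu$.
\item[(b)] $C$ is positively homogeneous, concave, and Lipschitz continuous, and it satisfies Properties (PS) and (RA). Moreover, $C(X)\leq P(X)$, with equality if $X$ is constant.
\item[(c)] For each act $X$, there is an act $Y\ssd_\mu X$ with $P(Y)=C(X)$. If the state space is atomless, then $Y$ can be chosen with the same distribution as $X$ under $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho=\d P/\d\mu$, and let $\phi$ be its right-continuous quantile function under $\mu$. Then $\phi>0$ on $(0,1)$. On an atomless probability space, there is a uniform random variable $V$ with $\rho=\phi(V)$ almost surely; see \citet[Appendix A]{FS16}. If $\Omega$ is atomless, take $V$ on $\Omega$. Otherwise take it on $\Omega\times[0,1]$, with the product of $\mu$ and the Lebesgue measure. Expectations below refer to the space carrying $V$.

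(a) Let $\alpha\in(0,1)$, $0\leq Z\leq1$, and $\E[Z]=\alpha$. We have $(\phi(V)-\phi(\alpha))(Z-\id_{\{V<\alpha\}})\geq0$. Taking expectations gives $P(Z)\geq\int_0^\alpha\phi(v)\,\d v$. Equality holds for $Z=\E[\id_{\{V<\alpha\}}\mid\mathcal F]$. The cases $\alpha\in\{0,1\}$ are immediate. Hence $g(\alpha)=\int_0^\alpha\phi(v)\,\d v$, which proves (a).

(b) By \eqref{eq:g}, $g(\mu(A))\leq P(A)$ for every event $A$, and so $C(X)\leq P(X)$. From \eqref{eq:C}, $C$ is monotone and positively homogeneous, and $C(X+\gamma)=C(X)+\gamma P(\Omega)$ for constants $\gamma\geq0$. This gives the Lipschitz property and the equality for constants. Property (PS) holds because $g$ is strictly increasing and survival functions are right-continuous.

Let $\sigma$ be the measure on $[0,1)$ with $\sigma([0,v])=\phi(v)$. Then $g(\alpha)=\int(\alpha-\beta)^+\,\sigma(\d\beta)$. Therefore $C(X)=\int T_\beta(X)\,\sigma(\d\beta)$, where
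\[
T_\beta(X)=\int_0^\infty\big(\mu(X>t)-\beta\big)^+\d t=\max_{r\geq0}\big\{\E_\mu[\min\{X,r\}]-\beta r\big\}.
\]
The last expression is monotone in second-order dominance. It is concave in $X$, because the maximand is jointly concave in $(X,r)$. Hence $C$ is concave and satisfies Property (RA).

(c) Let $\widetilde X=\inf\{t\geq0:\mu(X>t)\leq V\}$. Then $\{\widetilde X>t\}=\{V<\mu(X>t)\}$ for $t\geq0$. It follows that $\widetilde X$ has the distribution of $X$ and that $\E[\rho\widetilde X]=C(X)$. Put $Y=\E[\widetilde X\mid\mathcal F]$. Then $P(Y)=C(X)$, and $Y\ssd_\mu X$ by Jensen's inequality. In the atomless case, $Y=\widetilde X$.
\end{proof}

We use the following form of Afriat's theorem; see \cite{FST04}.

\begin{lemma}\label{lem:afriat}
Let $(a_{kl})$ be a real square matrix with zero diagonal in which every cycle of nonpositive entries consists of zeros. Then there are $V_k\in\R$ and $\theta_k>0$ such that
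\begin{equation}\label{eq:afriat}
V_l\leq V_k+\theta_ka_{kl}\qquad\text{for all }k,l.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:rep}]
Write $C_k=C_{P^k,\mu}$.

Assume (i). We use Afriat's construction with nonlinear price functions, as in \cite{FM09}. By Lemma \ref{lem:C}(b), $a_{kk}\leq0$, so Axiom (DC) gives $a_{kk}=0$. Take $V_k$ and $\theta_k$ from Lemma \ref{lem:afriat}, and define
\[
U(X)=\min_k\{V_k+\theta_k(C_k(X)-I_k)\}.
\]
By \eqref{eq:afriat}, $U(X^l)=V_l$ for all $l$. If $P^k(Y)\leq I_k$, then $C_k(Y)\leq I_k$, and so $U(Y)\leq V_k=U(X^k)$. This proves (iii).

By Lemma \ref{lem:C}(b), (iii) implies (ii). Clearly (ii) implies (iv).

Finally, assume (ii), or assume (iv) with an atomless state space, and let $U$ be the rationalizing function. By Lemma \ref{lem:C}(c), for all $k$ and $l$ there is an act $Y$ with $U(Y)\geq U(X^l)$ and $P^k(Y)=I_k+a_{kl}$. If $a_{kl}\leq0$, then $U(X^k)\geq U(X^l)$. If $a_{kl}<0$, then $Y+\varepsilon$ is affordable for some $\varepsilon>0$, and so $U(X^k)\geq U(Y+\varepsilon)>U(X^l)$. Hence a cycle of nonpositive entries has no negative entry, which is (i).
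\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:red}]
By Theorem \ref{th:rep}, we need to show that $m\in\Pi(D)$ if and only if $\widetilde D$ satisfies Axiom (DC) under some prior $\mu$ with cell probabilities $m$. Under any such $\mu$, the distribution of $X^l$ is that of $x^l$ under $m$.

Restricting $Z$ in \eqref{eq:g} to be constant on the cells gives $g_{P^k,\mu}\leq g_{p^k,m}$. So each entry $a_{kl}$ for $(\widetilde D,\mu)$ is at most the corresponding entry for $(D,m)$. A cycle that violates Axiom (DC) for $(D,m)$ then also violates it for $(\widetilde D,\mu)$.

Conversely, let $\mu=\sum_sm_s\lambda(\,\cdot\mid\Omega_s)$. Then $\d P^k/\d\mu=p^k_s/m_s$ on $\Omega_s$. By Lemma \ref{lem:C}(a), $g_{P^k,\mu}=g_{p^k,m}$, so the two matrices coincide.
\end{proof}

\section{Results and proofs for Section \ref{sec:comp}}

Throughout this appendix the state space $S$ is finite and all data are rational. The first lemma allows us to impose constraints one at a time.

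\begin{lemma}\label{lem:stack}
Let $D_1,\dots,D_r$ be datasets on $S$ in which no act is zero, and let $R\geq1$ be an integer. One can compute in polynomial time a positive integer $M$ with the following property. If $D$ is the union of the $D_j$ after the acts in each $D_j$ are multiplied by $M^j$, then
\[
\Delta_R\cap\bigcap_j\Pi(D_j)\subseteq\Pi(D)\subseteq\bigcap_j\Pi(D_j).
\]
\end{lemma}

\begin{proof}
Axiom (DC) passes to subsets of the observations, and it is unaffected when all acts are multiplied by the same positive number. This gives the second inclusion.

In the original datasets, let $\pi$ be the smallest price, $I$ the largest income, and $\xi$ the smallest of the numbers $\max_sx^l_s$. Take $M>RI/(\pi\xi)$. For $m\in\Delta_R$, every observation $k$, and every state $s$,
\[
g_{p^k,m}(m_s)\geq m_s\min_t\frac{p^k_t}{m_t}\geq\frac\pi R.
\]
If $k$ belongs to $D_i$ and $l$ belongs to $D_j$ with $i<j$, then
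\[
C_{p^k,m}(M^jx^l)\geq M^j\xi\pi/R>M^iI,
\]
so $a_{kl}>0$ in $D$. Every cycle of nonpositive entries therefore stays within a single $D_j$. This gives the first inclusion.
\end{proof}

\begin{lemma}\label{lem:pair}
Let $p$ and $q$ be price systems, $x$ an act, and $\kappa>0$. Put $\gamma=\kappa/q(S)$, and suppose that
\begin{equation}\label{eq:pair}
p\cdot x=\gamma\,p(S),\qquad\text{and}\qquad p_t\geq Rp_s\ \text{ whenever }x_s>x_t.
\end{equation}
Let $D$ consist of the purchase of the constant act $\gamma$ at prices $q$ and the purchase of $x$ at prices $p$. If $m\in\Pi(D)$, then $C_{q,m}(x)\geq\kappa$. The converse holds for $m\in\Delta_R$.
\end{lemma}

\begin{proof}
Under every prior, $a_{11}=0$, $a_{21}=\gamma p(S)-p\cdot x=0$, and $a_{12}=C_{q,m}(x)-\kappa$. So Axiom (DC) holds if and only if $a_{12}\geq0$ and $a_{22}=0$. For $m\in\Delta_R$, the second part of \eqref{eq:pair} implies \eqref{eq:eff}, and hence $a_{22}=0$.
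\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:enc}]
By Lemma \ref{lem:stack}, it suffices to treat a single constraint. By Lemma \ref{lem:pair}, it then suffices to find $p$, $q$, $x$, and $\kappa$ satisfying \eqref{eq:pair} such that the inequality $C_{q,m}(x)\geq\kappa$ implies the constraint for every prior, and follows from it for $m\in\Delta_R$. Write $g=g_{q,m}$.

\emph{Constraints of kind (L).} Let $x=\id_A$ and $\kappa=|B|$, and put
\[
q_s=\begin{cases}1,& s\in B,\\[2pt] \dfrac{Rn|B|}{n-|B|},& s\notin B,\end{cases}
\qquad\qquad
p_s=\begin{cases}1,& s\in A,\\[2pt] \dfrac{Rn|A|}{n-|A|},& s\notin A.\end{cases}
\]
Both fractions are at least $R$. Moreover, $\gamma=1/(1+Rn)$ and $p(S)=|A|(1+Rn)$. So \eqref{eq:pair} holds. We have $C_{q,m}(x)=g(m(A))$. For every prior, $g(m(B))\leq q(B)=\kappa$. For $m\in\Delta_R$ this is an equality, since the states in $B$ have the lowest ratios $q_s/m_s$. As $g$ is strictly increasing, both implications follow.

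\emph{Constraints of kind (F).} Define $x$, $q$, and $p$ by the table
\begin{equation}\label{eq:table}
\begin{array}{c|ccccc}
 & a & b & c & d & \text{other states}\\ \hline
x & R^2+1 & 1 & 1 & 0 & 0\\
q & R & 1 & R^3 & R^2 & R^3\\
p & 1 & R & R & \Theta & \Theta
\end{array}
\end{equation}
and let $\kappa=1+R+R^2$. Then $p\cdot x=(R+1)^2$ and $1/\gamma=1+(n-3)R^3/\kappa$. Choose $\Theta$ so that the first part of \eqref{eq:pair} holds, that is,
\[
1+2R+(n-3)\Theta=(R+1)^2\Big(1+\frac{(n-3)R^3}{\kappa}\Big).
\]
Since $(R+1)^2\geq\kappa\geq1+2R$, we get $\Theta\geq R^3$. So the second part of \eqref{eq:pair} holds as well. By \eqref{eq:C},
\begin{equation}\label{eq:twolevel}
C_{q,m}(x)=R^2g(m_a)+g(m_a+m_b+m_c).
\end{equation}
Put $\alpha=m_a/m_b$ and $\beta=m_c/m_d$.

Suppose that $\alpha+\beta<1$. Then the acts $\alpha\id_{\{b\}}$ and $\id_{\{a,b\}}+\beta\id_{\{d\}}$ take values in $[0,1]$. Their means are $m_a$ and $m_a+m_b+m_c$. Using them in \eqref{eq:g} gives
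\[
C_{q,m}(x)\leq R^2\alpha+1+R+R^2\beta<\kappa.
\]

Suppose instead that $\alpha+\beta\geq1$ and $m\in\Delta_R$. The ratio $q_s/m_s$ is then nondecreasing along the list $b$, $a$, $d$, followed by the remaining states. Hence
\[
g(m_a)\geq\min\{\alpha,1\}\qquad\text{and}\qquad g(m_a+m_b+m_c)\geq1+R+R^2\min\{\beta,1\}.
\]
Since $\min\{\alpha,1\}+\min\{\beta,1\}\geq1$, we get $C_{q,m}(x)\geq\kappa$.
\end{proof}

By an \emph{arithmetic system} we mean a finite nonempty list of relations of the forms
\[
z_i+z_j=z_k,\qquad z_iz_j=z_k,\qquad z_i\geq z_j,
\]
in positive unknowns $z_1,\dots,z_N$ and the constant $z_0=1$. Indices may be repeated.

\begin{lemma}\label{lem:arith}
Suppose that all solutions of an arithmetic system lie in $[1/T,T]^N$, where $T$ is a positive integer. From the system and $T$, one can construct in polynomial time a dataset $D$ with distinguished states $s_0,\dots,s_N$ such that $m\mapsto(m_{s_i}/m_{s_0})_{i=1}^N$ is a homeomorphism from $\Pi(D)$ onto the solution set.
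\end{lemma}

\begin{proof}
For each relation $z_iz_j=z_k$, introduce two new unknowns $u$ and $w$, and replace the relation by
\begin{equation}\label{eq:mult}
z_i+z_0=u,\qquad z_k+z_j=w,\qquad \frac{z_i}{u}+\frac{z_j}{w}\geq1,\qquad \frac{z_0}{u}+\frac{z_k}{w}\geq1.
\end{equation}
Given the two equations, the left-hand sides of the two inequalities add up to $2$. So the inequalities hold if and only if $z_i/u=z_k/w$, which is equivalent to $z_iz_j=z_kz_0$.

Every relation of the new system is preserved when all quantities, including $z_0$, are multiplied by the same positive number. In a solution with $z_0=1$, all quantities lie in $[1/T,2T]$.

Create three states for each quantity, including $z_0$ and the new unknowns. Require these three states to have equal probabilities, by constraints of kind (L). Let $s_i$ be one of the states of $z_i$. Rewrite each relation by replacing every occurrence of a quantity by the probability of one of its states. No quantity occurs more than three times in one relation, so we can use distinct states within each relation. An equation then becomes two constraints of kind (L), a relation $z_i\geq z_j$ becomes one constraint of kind (L), and each inequality in \eqref{eq:mult} becomes a constraint of kind (F).

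Let $\Gamma$ be the set of priors satisfying these constraints. The map $m\mapsto(m_{s_i}/m_{s_0})_{i=1}^N$ is a bijection from $\Gamma$ onto the solution set, and both it and its inverse are continuous. Moreover, $\Gamma\subseteq\Delta_R$ for $R=2T^2$. Proposition \ref{prop:enc} therefore gives a dataset with $\Pi(D)=\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ER}]
\emph{Hardness.} \cite{AAM22} proved that the following problem is $\exists\R$-complete: given equations of the forms $z_i=1$, $z_i+z_j=z_k$, and $z_iz_j=1$, decide whether they have a solution with all variables in $[1/2,2]$.

We turn an instance into an arithmetic system. The equation $z_i=1$ becomes $z_i\geq z_0$ and $z_0\geq z_i$. The equation $z_iz_j=1$ becomes $z_iz_j=z_0$. For the range, add an unknown $t$ with $z_0+z_0=t$. For each original variable $z_i$, add an unknown $w_i$ and the relations $z_i+z_i=w_i$, $w_i\geq z_0$, and $t\geq z_i$. The system is solvable if and only if the instance is, and all its solutions have coordinates in $[1/4,4]$. Lemma \ref{lem:arith} completes the reduction.

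\emph{Membership.} By linear programming duality in \eqref{eq:g},
\begin{equation}\label{eq:dual}
g_{p,m}(\alpha)=\max_{\eta\in\R}\Big\{\eta\alpha-\sum_{s}(\eta m_s-p_s)^+\Big\}.
\end{equation}
Write $x^l=\sum_jh_{lj}\id_{A_{lj}}$, with $h_{lj}>0$ and at most $n$ nested sets $A_{lj}$. Then
\[
C_{p^k,m}(x^l)=\sum_jh_{lj}\,g_{p^k,m}(m(A_{lj})).
\]
Axiom (DC) is equivalent to the solvability of \eqref{eq:afriat} with all $\theta_k>0$. One direction is Lemma \ref{lem:afriat}. For the other, the numbers $V_k$ cannot increase along a cycle of nonpositive entries, and they strictly decrease at a negative entry.

Hence $\Pi(D)\neq\varnothing$ if and only if there are real numbers $m_s>0$ with sum one, $V_k$, $\theta_k>0$, $\eta_{klj}$, and $w_{kljs}\geq0$ such that, for all indices,
\[
w_{kljs}\geq\eta_{klj}m_s-p^k_s,\qquad
V_l\leq V_k+\theta_k\Big(\sum_jh_{lj}\Big(\eta_{klj}\,m(A_{lj})-\sum_sw_{kljs}\Big)-I_k\Big).
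\]
This is a polynomial system of polynomial size, so the problem is in $\exists\R$. The two interpretations in the statement follow from Theorem \ref{th:rep} and Proposition \ref{prop:red}.

\emph{A fixed number of states.} The maximum in \eqref{eq:dual} is attained at $\eta=p_t/m_t$ for some state $t$. For fixed $n$, the sign of each $a_{kl}$ is therefore determined by the signs of a bounded number of polynomials in $m$ of bounded degree. In a fixed number of variables, the realizable sign vectors of a family of polynomials of bounded degree can be listed in polynomial time (\citealp{BPR96}). For each sign vector realized by a prior, Axiom (DC) is a question about cycles in a directed graph on $K$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gap}]
We reduce from the satisfiability of formulas in conjunctive normal form with three literals per clause. Create one state for each variable and one for its negation. For each clause $\ell_1\vee\ell_2\vee\ell_3$, create three further states $w_1,w_2,w_3$, with indices taken modulo $3$. For $j=1,2,3$, consider the condition
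\begin{equation}\label{eq:or}
m_a>m_b\quad\text{or}\quad m_c>m_d,\qquad\text{where }(a,b,c,d)=(w_j,w_{j+1},\ell_j,\neg\ell_j).
\end{equation}

Suppose that a prior satisfies all these conditions. In each clause, $m_{w_j}>m_{w_{j+1}}$ fails for some $j$, and so $m_{\ell_j}>m_{\neg\ell_j}$. Declaring a variable true when it is more likely than its negation then satisfies the formula.

Conversely, take a satisfying assignment. Give weight $2$ to the true literals and weight $1$ to the false ones. In each clause choose a true literal $\ell_j$, and give $w_{j+1}$, $w_{j+2}$, and $w_j$ the weights $4$, $2$, and $1$. After normalization, we obtain a prior $m^*\in\Delta_4$ that satisfies all the conditions.

Let $R=\max\{n,\lceil24/\delta\rceil\}$. For each condition \eqref{eq:or}, take $x$ and $q$ as in \eqref{eq:table}. Put $p_a=1$, $p_b=p_c=4$, and $p_s=16$ for all other states. Let $\gamma=R^3/(8q(S))$, and note that $\gamma\leq1/8$. Form two observations: the constant act $\gamma$ bought at prices $q$, with income $R^3/8$, and the act $x$ bought at prices $p$, with income $R^2+9$. Combine these pairs into a dataset $D$ by Lemma \ref{lem:stack}, applied with the set $\Delta_4$.

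\emph{The formula is satisfiable.} We check that each pair satisfies Axiom (DC) under $m=m^*$. We have $a_{11}=0$, and $a_{22}=0$ by \eqref{eq:eff}. It remains to show that $a_{12}>0$. Write $g=g_{q,m}$.

If $m_a>m_b$, then $m_a\geq2m_b$. A bet with mean $m_a$ must take probability at least $m_a/2$ from states other than $b$. These states satisfy $q_s/m_s\geq R/m_a$. So $g(m_a)\geq R/2$.

If $m_c>m_d$, then $m_c-m_d\geq\overline m/4$, where $\overline m=\max_sm_s$. A bet with mean $m_a+m_b+m_c$ must take probability at least $\overline m/4$ from states outside $\{a,b,d\}$. These states satisfy $q_s/m_s\geq R^3/\overline m$. So $g(m_a+m_b+m_c)\geq R^3/4$.

In both cases, \eqref{eq:twolevel} gives $C_{q,m}(x)\geq R^3/4>R^3/8$. Thus $a_{12}>0$, and $m^*\in\Pi(D)$ by Lemma \ref{lem:stack}.

\emph{The formula is unsatisfiable.} Suppose that $U$ satisfies Property (PS) under a prior $m$ and $e$-rationalizes $D$ for some $e>\delta$. Some condition \eqref{eq:or} fails, so that $m_a\leq m_b$ and $m_c\leq m_d$. Let $L$ be the factor by which the acts of the corresponding pair were multiplied.

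Define $y$ by $y_b=R^2+1$, $y_a=y_d=1$, and $y_s=0$ otherwise. Then $y\fsd_mx$. Moreover,
\[
q\cdot y=2R^2+R+1\leq3R^2\leq\delta R^3/8
\qquad\text{and}\qquad
\gamma p(S)\leq2n\leq\delta(R^2+9).
\]
Since $e>\delta$, a small positive constant can be added to $Ly$ and to $L\gamma$ without exceeding the fraction $e$ of the respective incomes. Therefore
\[
U(L\gamma)>U(Ly)\geq U(Lx)>U(L\gamma),
\]
which is impossible. Hence the efficiency index is at most $\delta$.

This argument uses only acts that are functions of the state in $S$. It therefore applies to every simple dataset with reduction $D$, with $m$ the vector of cell probabilities.
\end{proof}

\section{Proof for Section \ref{sec:priors}}

\begin{proof}[Proof of Theorem \ref{th:univ}]
After multiplying $f_i$ by a positive integer, write $f_i=f_i^+-f_i^-$, where $f_i^+$ and $f_i^-$ have nonnegative integer coefficients and positive constant terms. Each $f_i^{\pm}$ can be computed from $1,z_1,\dots,z_d$ by finitely many additions and multiplications. Introduce an unknown for the result of each operation, together with the relation that defines it. Add the relations $f_i^+\geq f_i^-$ between the corresponding unknowns.

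The result is an arithmetic system. Each new unknown is a positive continuous function of $(z_1,\dots,z_d)\in(0,\infty)^d$. So the projection onto the first $d$ coordinates is a homeomorphism from the solution set onto $W$. Since $W$ is a compact subset of $(0,\infty)^d$, all solutions have coordinates in $[1/T,T]$ for some positive integer $T$. Lemma \ref{lem:arith} now gives the required dataset.
\end{proof}

\end{document}
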